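\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}


\title{A note on the growth of the digraph splitting function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(s,t)$ be the least minimum out-degree that forces a digraph to split into two non-empty parts of minimum out-degree at least $s$ and $t$. Stiebitz and Alon asked whether these numbers are finite. Christoph, Petrova and Steiner showed that $F(s,t)=\Theta(s+t)$ if $F(2,2)$ is finite.

Under the same hypothesis, we prove that $F$ is exactly piecewise linear on $s,t\ge 2$, with finitely many pieces and integer coefficients. In particular, $F(s,s)=\kappa s+\gamma$ for all large $s$, where $\kappa$ and $\gamma$ are integers and $3\le\kappa\le F(2,2)-1$. Without any hypothesis, we prove that $F(s,s)\ge 3s-2$ and $F(s,1)\ge 2s-1$. Hence Stiebitz's bound $s+t+1$ for undirected graphs does not extend to digraphs even asymptotically. The finiteness of $F(2,2)$ remains open.
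\end{abstract}

\maketitle

\section{Introduction}

How large must the degrees of a graph be before it can be cut into two parts that both have large minimum degree? For undirected graphs the answer is known exactly. Confirming a conjecture of Thomassen~\cite{thomassen1}, Stiebitz~\cite{stiebitz} proved in 1996 that minimum degree $s+t+1$ guarantees a partition into non-empty parts of minimum degree at least $s$ and at least $t$. Complete graphs show that nothing smaller will do.

This note concerns the corresponding question for out-degrees. Our digraphs are finite and have no loops or parallel arcs, but may have directed cycles of length two. An \emph{$(s,t)$-splitting} of a digraph $D$ is a partition of $V(D)$ into non-empty sets $A$ and $B$ with $\delta^+(D[A])\ge s$ and $\delta^+(D[B])\ge t$. For $s,t\ge1$, let $F(s,t)$ be the least $d$ such that every digraph of minimum out-degree at least $d$ has an $(s,t)$-splitting, or $\infty$ if there is no such $d$. The function $F$ is symmetric and non-decreasing in each variable. The central question is due to Stiebitz~\cite{stiebitz95} and Alon~\cite{alon96,alon}.

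\begin{problem}\label{prob:main}
Is $F(s,t)$ finite for all $s,t\ge 1$?
\end{problem}

We first review the known bounds.

\paragraph{\textbf{Lower bounds.}} Complete digraphs give $F(s,t)\ge s+t+1$, and Alon~\cite{alon0} showed that equality can fail. Steiner~\cite{steiner} constructed tournaments showing that $F(s,s)\ge 2s+\Omega(\log s)$ for infinitely many $s$. These examples work by comparing sizes: in every partition, one of the parts has too few vertices to have the required out-degree. For subdigraphs of prescribed order, Chen and Wang~\cite{chenwang} recently raised the logarithmic loss to a square root. Hao, Liu and Xu~\cite{hao} then proved that the square root is optimal: an $N$-vertex digraph of minimum out-degree $d$ has, for each $1\le m\le N$, an $m$-vertex subdigraph of minimum out-degree at least $md/N-O(\sqrt d)$. Comparing sizes therefore cannot give more than $s+t+O(\sqrt{s+t})$, and we know of no earlier lower bound exceeding $(1+o(1))(s+t)$.

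\paragraph{\textbf{Upper bounds.}} Thomassen's theorem on two disjoint directed cycles~\cite{thomassen2} gives $F(1,1)=3$, and no other value is known to be finite. Splittings do exist in special classes of digraphs~\cite{abb,yang}. For example, a tournament of minimum out-degree $(2+o(1))s$ has an $(s,s)$-splitting~\cite{abb}. For general digraphs, Christoph, Petrova and Steiner~\cite{cps} reduced Problem~\ref{prob:main} to the case $s=t=2$. They proved that
$$F(s,t)<\frac{e^2}{3}\, F(2,2)^6\max\{s,t\}\qquad\text{and}\qquad F(s,1)<\frac{e^2}{3}\, F(2,1)^6\, s$$
whenever the respective right-hand side is finite.

\paragraph{\textbf{Our results.}} Under the hypotheses of~\cite{cps}, we replace the order of magnitude $\Theta(s+t)$ by an exact formula involving finitely many integers. We also reduce the sixth powers above to first powers. Write $\mathbb{N}_0=\{0,1,2,\dots\}$.

\begin{theorem}\label{thm:main}
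\
\begin{enumerate}[label=(\arabic*)]
\item\label{main_2} Suppose that $F(2,2)<\infty$. Whenever $\max\{s,t\}\ge 2$, we have
$$F(s,t)\le \big(F(2,2)-1\big)\big(\max\{s,t\}-1\big)+1.$$
Moreover, there are finite non-empty sets $P_1,\dots,P_m\subseteq\mathbb{N}_0^3$ such that for all $s,t\ge2$,
$$F(s,t)=\min_{1\le i\le m}\ \max_{(a,b,c)\in P_i}\big(a(s-1)+b(t-1)+c\big).$$
In particular, there are integers $\kappa,\gamma$ such that $F(s,s)=\kappa s+\gamma$ for all sufficiently large $s$.
\item\label{main_1} Suppose that $F(2,1)<\infty$. For all $s\ge2$, we have
$$F(s,1)\le\big(F(2,1)-1\big)(s-1)+1.$$
Moreover, there are integers $\lambda,\mu$ such that $F(s,1)=\lambda s+\mu$ for all sufficiently large $s$.
\end{enumerate}
\end{theorem}

The undirected case and the results quoted above suggest that $F(s,t)=(1+o(1))(s+t)$, which would mean $\kappa=2$ and $\lambda=1$. Our second theorem, which is unconditional, disproves this for every ratio between $s$ and $t$.

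\begin{theorem}\label{thm:lower}
For all $s\ge1$, we have
\begin{enumerate}[label=(\arabic*)]
\item\label{lower_2} $F(s,s)\ge 3s-2$, and
\item\label{lower_1} $F(s,1)\ge 2s-1$.
\end{enumerate}
Consequently, for all $s,t\ge1$,
$$F(s,t)\ge\max\big\{2s-1,\ 2t-1,\ 3\min\{s,t\}-2\big\}\ge \frac{6(s+t)-7}{5}.$$
\end{theorem}

Together, the two theorems give $3\le\kappa\le F(2,2)-1$ and $2\le\lambda\le F(2,1)-1$. Since $\kappa$ and $\lambda$ are integers, any unbounded additive improvement of one of the two bounds in Theorem~\ref{thm:lower} would raise its slope by a full unit.

We do not resolve Problem~\ref{prob:main}, and our proof does not identify the sets $P_i$. We do not know whether Theorem~\ref{thm:lower} is sharp up to an additive constant.

\begin{problem}
Is $F(s,t)=\max\{2s,\,2t,\,3\min\{s,t\}\}+O(1)$?
\end{problem}

As in~\cite{cps}, our proofs insert an acyclic digraph between each vertex and its out-neighbors. The digraphs inserted in~\cite{cps} are built from trees and random expanders. Ours are recursive, and they can impose any condition on the out-neighbors that passes a simple counting test. The recursion adapts the interpolation argument of Baker and Pixley~\cite{bakerpixley} for near-unanimity operations; Hirt and Maurer~\cite{hirtmaurer} use a similar recursion in cryptography. For Theorem~\ref{thm:lower} we apply the construction to Steiner's tournaments and to digraphs of a kind found by Anbalagan, Huang, Lovett, Norin, Vetta and Wu~\cite{anbalagan}.

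\section{Proof of Theorem~\ref{thm:main}}

We begin with the counting test. Let $p,q,d\ge1$ be integers and let $\cA,\cB$ be families of subsets of a finite set $U$. We call the pair $(\cA,\cB)$ \emph{$(p,q,d)$-sparse on $U$} if, for all $a,b\ge0$, the union of any $a$ members of $\cA$ and any $b$ members of $\cB$ misses at least
$$d-a(p-1)-b(q-1)$$
elements of $U$. This property is preserved when members are removed from $\cA$ or $\cB$.

Given a digraph $G$ with $U\subseteq V(G)$, we call a set $W\subseteq V(G)$ \emph{$k$-supported} if every vertex of $W\setminus U$ has at least $k$ out-neighbors in $W$.

\begin{lemma}\label{lem:gadget}
Let $(\cA,\cB)$ be $(p,q,d)$-sparse on $U$. Then there is an acyclic digraph $G$ with $U\subseteq V(G)$ and a \emph{root} $r\in V(G)\setminus U$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{g1} The vertices of $U$ have out-degree $0$, and all other vertices have out-degree at least $d$.
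\item\label{g2} If $W\subseteq V(G)$ is $p$-supported and contains $r$, then $W\cap U\notin\cA$.
\item\label{g3} If $W\subseteq V(G)$ is $q$-supported and contains $r$, then $W\cap U\notin\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\cA|+|\cB|$. For each $X\in\cA$, take $p-1$ copies of the digraph that the induction hypothesis gives for $(\cA\setminus\{X\},\cB)$. For each $Y\in\cB$, take $q-1$ copies of the digraph that it gives for $(\cA,\cB\setminus\{Y\})$. All copies share the set $U$ and are otherwise disjoint. If both families are empty, then there are no copies, so the argument below also covers the base case.

Let $Z$ be the set of elements of $U$ that lie in no member of $\cA$ or $\cB$. Form $G$ from $U$ and the copies by adding a new root $r$, with an arc to the root of each copy and to each element of $Z$. Then $G$ is acyclic. By sparseness, the out-degree of $r$ is
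$$(p-1)|\cA|+(q-1)|\cB|+|Z|\ge d.$$
Every other vertex outside $U$ has the same out-neighbors in $G$ as in its copy. This proves~\ref{g1}.

For~\ref{g2}, suppose that $W$ is $p$-supported, that $r\in W$, and that $X:=W\cap U$ belongs to $\cA$. Then $W\cap Z=\emptyset$. Let $G'$ be any copy other than the $p-1$ copies taken for the member $X$ of $\cA$. The first of the two families used to construct $G'$ still contains $X$. The set $W\cap V(G')$ is $p$-supported in $G'$ and meets $U$ exactly in $X$. By the induction hypothesis, the root of $G'$ is not in $W$. So $r$ has at most $p-1$ out-neighbors in $W$, a contradiction.

Exchanging the roles of $(\cA,p)$ and $(\cB,q)$ proves~\ref{g3}.
\end{proof}

Placing one such digraph at every vertex of a given digraph yields the following criterion.

\begin{lemma}\label{lem:criterion}
Let $H$ be a non-empty digraph, and for each $v\in V(H)$ let $(\cA_v,\cB_v)$ be $(p,q,d)$-sparse on $N_H^+(v)$. If $F(p,q)\le d$, then $V(H)$ has a partition into non-empty sets $A$ and $B$ such that
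$$A\cap N_H^+(v)\notin\cA_v\ \text{ for all }v\in A,\qquad B\cap N_H^+(v)\notin\cB_v\ \text{ for all }v\in B.$$
\end{lemma}

\begin{proof}
For $v\in V(H)$, let $G_v$ be given by Lemma~\ref{lem:gadget} for $U=N^+_H(v)$ and the pair $(\cA_v,\cB_v)$. As $v\notin N_H^+(v)$, we may identify the root of $G_v$ with $v$. We take all vertices of $G_v$ outside $\{v\}\cup N_H^+(v)$ to be new, and distinct for different $v$. Let $D$ be the union of the digraphs $G_v$.

Each vertex of $D$ lies in $V(G_v)\setminus N_H^+(v)$ for exactly one $v$, and it has the same out-neighbors in $D$ as in that $G_v$. Thus $D$ has no loops or parallel arcs, and $\delta^+(D)\ge d\ge F(p,q)$. Let $(A',B')$ be a $(p,q)$-splitting of $D$, and put $A:=A'\cap V(H)$ and $B:=B'\cap V(H)$.

Both $D[A']$ and $D[B']$ contain directed cycles, whereas $D-V(H)$ is a disjoint union of acyclic digraphs. Hence $A$ and $B$ are non-empty. For $v\in A$, the set $A'\cap V(G_v)$ is $p$-supported in $G_v$ and contains the root. Lemma~\ref{lem:gadget}\ref{g2} therefore gives $A\cap N_H^+(v)\notin\cA_v$. In the same way, Lemma~\ref{lem:gadget}\ref{g3} gives the assertion for $v\in B$.
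\end{proof}

We can now convert a bound on one value of $F$ into bounds on the others.

\begin{lemma}\label{lem:transfer}
Let $p,q,s,t,d,n$ be positive integers with $F(p,q)\le d$. Suppose that all integers $a,b\ge0$ and $c\ge1$ with $a(p-1)+b(q-1)+c=d$ satisfy
$$a(s-1)+b(t-1)+c\le n.$$
Then $F(s,t)\le n$.
\end{lemma}

\begin{proof}
Let $H$ be a digraph with $\delta^+(H)\ge n$. For $v\in V(H)$, let $\cA_v$ consist of the subsets of $N^+_H(v)$ of size at most $s-1$, and let $\cB_v$ consist of those of size at most $t-1$.

To see that $(\cA_v,\cB_v)$ is $(p,q,d)$-sparse, take $a$ members of $\cA_v$ and $b$ members of $\cB_v$, and put $c:=d-a(p-1)-b(q-1)$. If $c\le0$, there is nothing to check. If $c\ge1$, the chosen sets miss at least $n-a(s-1)-b(t-1)\ge c$ elements of $N_H^+(v)$, as required. So Lemma~\ref{lem:criterion} applies, and the partition that it provides is an $(s,t)$-splitting of $H$.
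\end{proof}

The last ingredient is a finiteness principle. For finite sets $P,Q\subseteq\mathbb{N}_0^3$, write $P\preceq Q$ if every element of $P$ is coordinatewise at most some element of $Q$. The coordinatewise order on $\mathbb{N}_0^3$ is a well-quasi-order by Dickson's lemma, so Higman's theorem~\cite{higman} gives the following.

\begin{lemma}[Higman]\label{lem:higman}
For every infinite sequence $Q_1,Q_2,\dots$ of finite subsets of $\mathbb{N}_0^3$, there are indices $i<j$ with $Q_i\preceq Q_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the two parts together. For~\ref{main_2}, let $I:=\{(p,q):p,q\ge2\}$. For~\ref{main_1}, let $I:=\{(p,1):p\ge2\}$, and restrict attention to $t=1$ throughout. For a finite non-empty set $P\subseteq\mathbb{N}_0^3$, put
$$L_P(s,t):=\max_{(a,b,c)\in P}\big(a(s-1)+b(t-1)+c\big).$$
For $(p,q)\in I$ with $F(p,q)<\infty$, let
$$P(p,q):=\big\{(a,b,c)\in\mathbb{N}_0^3:\ c\ge1,\ a(p-1)+b(q-1)+c=F(p,q)\big\},$$
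where for~\ref{main_1} we also require $b=0$. This set is finite and contains $(0,0,F(p,q))$. Lemma~\ref{lem:transfer} with $d=F(p,q)$ yields
\begin{equation}\label{eq:upper}
F(s,t)\le L_{P(p,q)}(s,t).
\end{equation}
For~\ref{main_1}, the restriction $b=0$ loses nothing here, because $q-1=t-1=0$. By the definition of $P(p,q)$, equality holds in~\eqref{eq:upper} when $(s,t)=(p,q)$.

For~\ref{main_2}, apply~\eqref{eq:upper} with $(p,q)=(2,2)$, and let $M:=\max\{s,t\}\ge2$. Every $(a,b,c)\in P(2,2)$ has $a+b+c=F(2,2)$ and $c\ge1$, so
$$a(s-1)+b(t-1)+c\le\big(F(2,2)-c\big)(M-1)+c\le\big(F(2,2)-1\big)(M-1)+1.$$
This is the stated upper bound. The same calculation with $(p,q)=(2,1)$ gives the upper bound in~\ref{main_1}. In particular, in both cases $P(p,q)$ is defined for every $(p,q)\in I$.

\begin{claim}\label{claim:finite}
There is a finite non-empty set $J\subseteq I$ such that
$$F(s,t)=\min_{(p,q)\in J}L_{P(p,q)}(s,t)\qquad\text{for all }(s,t)\in I.$$
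\end{claim}

\begin{proof}
Choose pairs from $I$ one at a time. As long as possible, choose a pair $(s,t)$ such that no previously chosen pair $(p,q)$ satisfies $P(p,q)\preceq P(s,t)$. By Lemma~\ref{lem:higman}, this process stops. Let $J$ be the set of chosen pairs.

Given $(s,t)\in I$, there is now some $(p,q)\in J$ with $P(p,q)\preceq P(s,t)$. Since $s-1$ and $t-1$ are non-negative, it follows that
$$L_{P(p,q)}(s,t)\le L_{P(s,t)}(s,t)=F(s,t).$$
The reverse inequality holds for every $(p,q)\in J$ by~\eqref{eq:upper}.
\end{proof}

Claim~\ref{claim:finite} is the formula asserted in~\ref{main_2}. It also expresses $F(s,s)$ in case~\ref{main_2}, and $F(s,1)$ in case~\ref{main_1}, as a minimum of maxima of finitely many affine functions of $s$ with integer coefficients. The relative order of finitely many affine functions is fixed for all sufficiently large $s$. From then on, the expression agrees with a single one of them. This completes the proof.
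\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Each of the two bounds starts from a known family of digraphs. For the first we use the following result.

\begin{lemma}[Steiner~\cite{steiner}]\label{lem:steiner}
Let $k\ge0$ and $n=(3^k-1)/2$. There is a tournament $T_k$ on $2n+1$ vertices, with all out-degrees equal to $n$, such that $\delta^+(T_k[X])\le (n-k)/2$ for every non-empty $X\subseteq V(T_k)$ with $|X|\le n$.
\end{lemma}

For the second we need digraphs without short directed cycles in which all small sets are dominated. Anbalagan et al.~\cite{anbalagan} derived their existence from a theorem of Haight in additive number theory. For completeness we include a direct construction, which is similar in spirit to the construction of finite antiassociative groupoids in~\cite{bhs}.

\begin{lemma}[Anbalagan et al.~\cite{anbalagan}]\label{lem:dominated}
For every $\ell\ge1$, there is a digraph with more than $\ell$ vertices and no directed cycle of length at most $\ell$ in which any $\ell$ vertices have a common in-neighbor.
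\end{lemma}

\begin{proof}
Let $\Omega$ be the set of non-empty words of length at most $\ell$ over the alphabet $\{1,\dots,\ell\}$. Let $\sigma\colon\Omega\to\Omega$ be the cyclic shift, $\sigma(w_1w_2\cdots w_r)=w_2\cdots w_rw_1$. The vertices of our digraph are all functions $x\colon\Omega\to\mathbb{Z}/(\ell+1)\mathbb{Z}$, so there are more than $\ell$ of them. We put an arc from $x$ to $y$ if there is a letter $i$ such that
$$x(w)=y(\sigma w)+1\qquad\text{for all }w\in\Omega\text{ that begin with }i,$$
and we call any such $i$ a \emph{label} of the arc.

Given vertices $y_1,\dots,y_\ell$, define $x(w):=y_{w_1}(\sigma w)+1$, where $w_1$ is the first letter of $w$. Then $x$ has an arc with label $i$ to $y_i$ for every $i$.

Suppose that $x_0,x_1,\dots,x_r=x_0$ is a closed directed walk with $1\le r\le\ell$. Let $w_j$ be a label of the arc from $x_{j-1}$ to $x_j$, and put $w:=w_1\cdots w_r$. The word $\sigma^{j-1}w$ begins with $w_j$, so
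$$x_{j-1}(\sigma^{j-1}w)=x_j(\sigma^jw)+1\qquad\text{for }j=1,\dots,r.$$
Adding these equations and using $\sigma^rw=w$, we obtain $r\equiv0\pmod{\ell+1}$, which is impossible. Thus there are neither loops nor directed cycles of length at most $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Both bounds are trivial for $s=1$, so let $s\ge2$.

For~\ref{lower_2}, suppose that $F(s,s)\le3(s-1)$. Put $n:=(3^k-1)/2$ and $r:=\lfloor (n-k)/2\rfloor+1$, where $k$ is so large that $k\ge s-1$ and $r\ge s$. In every partition of $V(T_k)$ into two parts, one part has at most $n$ vertices. By Lemma~\ref{lem:steiner}, the tournament $T_k$ has no $(r,r)$-splitting, so $F(r,r)>n$.

On the other hand, let $a,b\ge0$ and $c\ge1$ be integers with $(a+b)(s-1)+c=3(s-1)$. Then $j:=a+b$ is at most $2$, and
$$j(r-1)+c=j(r-1)+(3-j)(s-1)\le2(r-1)+(s-1)\le n-k+s-1\le n.$$
Hence Lemma~\ref{lem:transfer}, applied to the bound $F(s,s)\le 3(s-1)$, gives $F(r,r)\le n$. This contradiction proves~\ref{lower_2}.

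For~\ref{lower_1}, put $\ell:=2(s-1)$ and let $H_0$ be the digraph from Lemma~\ref{lem:dominated}. Call a set $X\subseteq V(H_0)$ \emph{self-dominating} if $|X|\ge\ell$ and any $\ell$ vertices of $X$ have a common in-neighbor in $X$. The set $V(H_0)$ is self-dominating. Let $X$ be an inclusion-minimal self-dominating set, and put $H:=H_0[X]$.

\begin{claim}\label{claim:degree}
We have $\delta^+(H)\ge\ell$.
\end{claim}

\begin{proof}
Since $H$ has no loops, $|X|>\ell$. A vertex $v$ with fewer than $\ell$ out-neighbors in $H$ is not a common in-neighbor of any $\ell$ vertices of $X$. So $X\setminus\{v\}$ would be self-dominating, contrary to the choice of $X$.
\end{proof}

For $v\in X$, let $\cA_v$ consist of the subsets of $N^+_H(v)$ that miss at least $s-1$ elements of $N_H^+(v)$, and let $\cB_v:=\{\emptyset\}$. Sparseness with parameters $(s,1,\ell)$ asks that any $a$ members of $\cA_v$ together miss at least $(2-a)(s-1)$ elements of $N_H^+(v)$. This holds for $a=0$ by Claim~\ref{claim:degree}, for $a=1$ by the definition of $\cA_v$, and trivially for $a\ge2$.

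Suppose now that $F(s,1)\le\ell$. Lemma~\ref{lem:criterion} gives a partition of $X$ into non-empty sets $A$ and $B$ such that every vertex of $A$ has at most $s-2$ out-neighbors in $B$, and every vertex of $B$ has at least one out-neighbor in $B$. Then $H[B]$ contains a directed cycle, so $|B|>\ell$. Any $\ell$ vertices of $B$ have a common in-neighbor in $X$. This vertex has at least $\ell>s-2$ out-neighbors in $B$, so it lies in $B$. Thus $B$ is a self-dominating proper subset of $X$, a contradiction. Hence $F(s,1)\ge\ell+1=2s-1$, which proves~\ref{lower_1}.

Finally, let $s\ge t\ge1$, as we may by symmetry. Monotonicity gives $F(s,t)\ge F(s,1)\ge2s-1$ and $F(s,t)\ge F(t,t)\ge3t-2$. Averaging these two bounds with weights $3/5$ and $2/5$ gives $F(s,t)\ge(6(s+t)-7)/5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon0} N. Alon, A note on subdigraphs of digraphs with large outdegrees, \emph{Discrete Math.} 49 (1984), 321--322.

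\bibitem{alon96} N. Alon, Disjoint directed cycles, \emph{J. Combin. Theory Ser. B} 68 (1996), 167--178.

\bibitem{alon} N. Alon, Splitting digraphs, \emph{Combin. Probab. Comput.} 15 (2006), 933--937.

\bibitem{abb} N. Alon, J. Bang-Jensen and S. Bessy, Out-colourings of digraphs, \emph{J. Graph Theory} 93 (2020); arXiv:1706.06441.

\bibitem{anbalagan} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta and H. Wu, Large supports are required for well-supported Nash equilibria, in \emph{Proceedings of APPROX/RANDOM 2015}.

\bibitem{bakerpixley} K. A. Baker and A. F. Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, \emph{Math. Z.} 143 (1975), 165--174.

\bibitem{bhs} M. Braitt, D. Hobby and D. Silberger, Antiassociative groupoids, arXiv:1410.7501.

\bibitem{chenwang} B. Chen and L. Wang, Prescribed-order subdigraphs with large minimum out-degree, arXiv:2608.09728.

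\bibitem{cps} M. Christoph, K. Petrova and R. Steiner, A note on digraph splitting, \emph{Combin. Probab. Comput.} 34 (2025), 559--564.

\bibitem{hao} Y. Hao, J. Liu and Z. Xu, A square-root bound on the minimum out-degree deficit in prescribed-order subdigraphs, arXiv:2612.16770.

\bibitem{higman} G. Higman, Ordering by divisibility in abstract algebras, \emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{hirtmaurer} M. Hirt and U. Maurer, Player simulation and general adversary structures in perfect multiparty computation, \emph{J. Cryptology} 13 (2000), 31--60.

\bibitem{steiner} R. Steiner, Subdigraphs of prescribed size and outdegree, \emph{J. Graph Theory} 105 (2024); see Theorem~2 of arXiv:2210.12699.

\bibitem{stiebitz95} M. Stiebitz, Decomposition of graphs and digraphs, KAM Series 95-309, Charles University, Prague, 1995.

\bibitem{stiebitz} M. Stiebitz, Decomposing graphs under degree constraints, \emph{J. Graph Theory} 23 (1996), 321--324.

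\bibitem{thomassen1} C. Thomassen, Graph decomposition with constraints on the connectivity and minimum degree, \emph{J. Graph Theory} 7 (1983), 165--167.

\bibitem{thomassen2} C. Thomassen, Disjoint cycles in digraphs, \emph{Combinatorica} 3 (1983), 393--396.

\bibitem{yang} D. Yang, Y. Bai, G. Wang and J. Wu, On splitting digraphs, \emph{European J. Combin.} 71 (2018); arXiv:1707.03600.

\end{thebibliography}

\end{document}
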